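\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\caln}{\mathcal{N}}

\begin{document}

\title[Approximate de~Finetti representation and VC dimension]{On the
approximate de~Finetti representation for test functions of finite
Vapnik--Chervonenkis dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By results of Bobkov and Roos, the distribution of $n$ out of $N$
exchangeable random variables is within $O(n/N)$ of a mixture of product
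measures, as long as only products are used as test functions. We show that
the product structure is not needed. If the sections of an event, obtained
by fixing initial coordinates, form classes of Vapnik--Chervonenkis
dimension at most $v$, then the error is
$O\big(\frac{v}{\log(\ee v)}\frac{n}{N}\big)$. This is optimal in $v$, $n$
and $N$ simultaneously. In particular, the rate $n/N$ holds for distribution
functions of sums and for boundary crossing probabilities, without any
assumption on the summands. We also obtain the exact order in the streaming
switching lemma and a version of Bobkov's inequality for permanents with
operator entries. The method gives a short proof of Zaitsev's theorem on
compound Poisson approximation and extends it to balls, to semialgebraic
sets and to planar convex bodies.
\end{abstract}

\maketitle

\section{Introduction}
De~Finetti's theorem describes infinite exchangeable sequences as mixtures
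of sequences of independent and identically distributed random variables. A
finite exchangeable family need not be such a mixture, and one asks how far
its marginals are from being one. Let $N\in\NN$ and
$n\in\set{N}=\{1,\dots,N\}$. Let $Y_N=(X_1,\dots,X_N)$ be exchangeable with
values in an arbitrary measurable space $S$, and put $Y_n=(X_1,\dots,X_n)$.
The usual approximation of the distribution $P^{Y_n}$ is the mixture
\[
Q_1=\int\Big(\frac1N\sum_{j=1}^N\delta_{X_j(\omega)}\Big)^{\otimes n}
\,\dd P(\omega).
\]
For a measurable $f:S^n\to\CC$ with $|f|\le1$ and a measurable set
$A\subseteq S^n$, we write
\[
\Delta(f)=\Big|\int f\,\dd(P^{Y_n}-Q_1)\Big|,\qquad \Delta(A)=\Delta(\one_A).
\]
Diaconis and Freedman \cite{DF80} proved that
\begin{equation}\label{eqDF}
\Delta(f)\le\frac{n(n-1)}{N},
\end{equation}
and that, for general $S$ and $f$, approximation is only possible if $n^2/N$
is small. Better bounds are known when $S$ is finite or the variables are
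observed through a noisy channel; see \cite{DF80,GJK24} and the recent work
of Han and Niles-Weed \cite{HN26}. Bobkov discovered that one can restrict
$f$ instead.\medskip

\noindent\textbf{Theorem A.} (Bobkov \cite{bob05}; the constant is due to
Roos \cite{roo15}) \textit{If $f(x)=\prod_{k=1}^nf_k(x_k)$ with measurable
$f_k:S\to\CC$ and $|f_k|\le1$, then $\Delta(f)\le3.57\,n/N$.}\medskip

The proofs of Theorem~A and of its refinements in \cite{roo15,roo17} are
based on permanents, and so depend on $f$ being a product. The theorem
controls the characteristic function of a sum $\sum_kf_k(X_k)$, but not its
distribution function. This leaves open which property of a test function is
responsible for the rate $n/N$. We show that it is enough for the sections
of $f$ to form classes of bounded dimension, and we determine the exact
dependence on that dimension.

Let $\calg$ be a class of complex functions on some set, bounded in modulus
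by~$1$, and let $d\in[1,\infty)$. We write $\dim\calg\le d$ if, for each
finitely supported probability measure $\nu$ and each $\varepsilon\in(0,1]$,
the class $\calg$ can be covered by at most $(2/\varepsilon)^d$ closed balls
of radius $\varepsilon$ in $L^2(\nu)$. For $f:S^n\to\CC$ and $1\le c<n$, let
\[
\calg_c(f)=\{f(x,\cdot)\mid x\in S^c\}
\]
be the class of sections of $f$ at $c$; its members are functions on
$S^{n-c}$. Sections of sets are defined in the same way. Recall that the
Vapnik--Chervonenkis (VC) dimension of a class of sets is the largest
cardinality of a finite set all of whose subsets are cut out by members of
the class. Throughout,
\[
\lambda(d)=\frac{d}{\log(\ee d)},\qquad C=9000.
\]
We have not tried to make $C$ small.

\begin{theorem}\label{thmain}
Let $f:S^n\to\CC$ be measurable with $|f|\le1$ and $\dim\calg_c(f)\le d$ for
$1\le c<n$. Then
\begin{equation}\label{eqmain}
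\Delta(f)\le C\lambda(d)\,\frac nN.
\end{equation}
In particular, let $A\subseteq S^n$ be measurable and $v\in\NN$. If, for
each $c$, the sections of $A$ at $c$ form a class of VC dimension at most
$v$, then
\begin{equation}\label{eqVC}
\Delta(A)\le 5C\lambda(v)\,\frac nN.
\end{equation}
\end{theorem}

The sections of a product are multiples of a single function by numbers in
the unit disc, so that $d=4$ is admissible. Hence Theorem~\ref{thmain}
contains Theorem~A up to the constant. The factor $\lambda(d)$, including
its logarithm, cannot be improved.

\begin{theorem}\label{thlower}
Let $k\in\NN$ with $2\le k\le n$ and $kn\le N$, let $S=\set N$, and let
$Y_N$ be a uniform random permutation of $\set N$. Then there is a set
$A\subseteq S^n$ with at most $k^{2k}$ different sections at each $c$ such
that $\Delta(A)\ge kn/(120N)$.
\end{theorem}

A class with at most $2^d$ members has dimension and VC dimension at most
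$d$. For $d\ge4$, the largest integer $k$ with $k^{2k}\le2^d$ is at least
$2$ and of order $\lambda(d)$. Together with \eqref{eqDF}, the two theorems
therefore show that, for $d\ge4$ and $2\le n\le N/2$, the largest possible
value of $\Delta(f)$ in Theorem~\ref{thmain} lies between two absolute
constant multiples of
\[
\min\Big\{\frac{d}{\log(\ee d)}\,\frac nN,\ \frac{n^2}{N},\ 1\Big\}.
\]
The same is true of $\Delta(A)$, with $v$ in place of $d$.

For a Borel set $B\subseteq\RR^s$, let $v(B)\in\NN\cup\{\infty\}$ be the
smallest positive bound for the VC dimension of the class of translates of
$B$. We have $v(B)=1$ for half-lines, $v(B)\le s$ for orthants and
$v(B)\le s+1$ for balls and ellipsoids. If $B$ is semialgebraic, then $v(B)$
is bounded in terms of $s$ and the number and degrees of the defining
polynomials, see \cite[Chapter~10]{mat02}. If $B$ is a convex body in the
plane, then $v(B)\le3$, see Nasz\'odi and Taschuk \cite{NT10}. All functions
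in the following corollary are assumed to be measurable.

\begin{corollary}\label{corex}
\begin{enumerate}
\item[(a)] If $f_1,\dots,f_n:S\to\RR^s$ and $v(B)<\infty$, then
\[
\Delta\Big(\Big\{x\,\Big|\,\sum_{k=1}^nf_k(x_k)\in B\Big\}\Big)
\le5C\lambda(v(B))\,\frac nN.
\]
\item[(b)] If $f_1,\dots,f_n:S\to\RR$ and $a_k,b_k\in[-\infty,\infty]$, then
\eqref{eqVC} holds with $v=3$ for
$A=\{x\mid a_k\le\sum_{i=1}^kf_i(x_i)\le b_k\text{ for all }k\in\set n\}$.
\item[(c)] Let $z_0$ be fixed and $z_k=\varphi_k(z_{k-1},x_k)$ for
$k\in\set n$. If the $z_k$ are real and each $\varphi_k$ is non-decreasing
in its first argument, then \eqref{eqVC} holds with $v=1$ for
$A=\{x\mid z_n\le t\}$, $t\in\RR$. If each $z_k$ takes at most $2^d$ values,
then \eqref{eqmain} holds for each function $f$ of $z_n$ with $|f|\le1$.
\end{enumerate}
\end{corollary}

Suppose that $Y_N$ is a random permutation of given data. Then $P^{Y_n}$ and
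$Q_1$ describe sampling without and with replacement. By (a), the
subsampling and the $n$ out of $N$ bootstrap distribution functions of a
sum, or of a statistic such as Student's, differ by $O(n/N)$ whatever the
data. The general comparison of these methods by means of \eqref{eqDF}
requires $n^2/N\to0$, cf.\ \cite{PR94,BGZ97}. We know of no earlier bound of
order $n/N$ for the Kolmogorov distance without assumptions on the summands.

The second part of (c) says how well an algorithm with $d$ bits of memory
can distinguish the two kinds of sampling. This question was raised by
Jaeger and Tessaro \cite{JT19}, and the answer is called the streaming
switching lemma. Dinur \cite{din20} obtained a bound of order
$dn(\log n)/N$, and Shahaf \emph{et al.} \cite{SOS20} a bound of order
$dn/N$ for the relative entropy. The set in Theorem~\ref{thlower} is
recognized by a recursion with at most $k^{2k}$ states. So the exact order
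is $dn/(N\log(\ee d))$, as long as this is below $\min\{n^2/N,1\}$.

Our method also applies to sums of independent random vectors. Products,
powers and exponentials of measures are understood in the convolution sense.
\medskip

\noindent\textbf{Theorem B.} (Zaitsev \cite{zai83}) \textit{For
$i\in\set m$, let $F_i=(1-p_i)\delta_0+p_iV_i$, where $p_i\in[0,1]$ and
$V_i$ is a distribution on $\RR$. Then the Kolmogorov distance between
$\prod_iF_i$ and $\prod_i\exp(F_i-\delta_0)$ is at most an absolute constant
times $\max_ip_i$.}\medskip

This replaced the order $\max_ip_i^{1/3}$ of Le~Cam \cite{lec65} by the
optimal one. It belongs to the theory built on Arak's method of triangular
functions, see \cite{AZ88,cek16}. It has been extended to orthants
\cite{zai89} and to convex polyhedra \cite{GZ22}, with constants depending
on the dimension or on the number of faces.

\begin{theorem}\label{thconv}
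Let $B\subseteq\RR^s$ be a Borel set with $v=v(B)<\infty$, and let
$m\in\NN$.
\begin{enumerate}
\item[(a)] If $F_i=(1-p_i)\delta_0+p_iV_i$ with $p_i\in[0,1]$ and
distributions $V_i$ on $\RR^s$, then
\[
\Big|\Big(\prod_{i=1}^mF_i\Big)(B)
-\Big(\prod_{i=1}^m\exp(F_i-\delta_0)\Big)(B)\Big|
\le5C\lambda(v)\max_{i\in\set m}p_i.
\]
\item[(b)] If $G$ is the distribution of the difference of two independent
and identically distributed random vectors in $\RR^s$, then, for
$j\in\set m$,
\[
\binom mj\big|\big((\delta_0-G)^jG^{m-j}\big)(B)\big|\le(5C\lambda(v))^j.
\]
\end{enumerate}
\end{theorem}

For half-lines, inequalities of the form (b) are also part of the theory in
\cite{AZ88,cek16}. To our knowledge, Theorem~\ref{thconv} is new for balls
and for planar convex bodies. For orthants, it gives the explicit factor
$s/\log(\ee s)$.

The proofs use Bonami's hypercontractivity \cite{bon70}, Dudley's chaining
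\cite{dud67} and, as in \cite{roo15}, Cauchy's estimates for a generating
polynomial. Conditioning on a small enlarged sample goes back to Vapnik and
Chervonenkis \cite{VC71}. The VC dimension of sections appears in the work
of Kremer \emph{et al.} \cite{KNR99} on one-way communication, and a
different reduction of the sampling problem to two blocks of coordinates was
used in \cite{din20}. The main new step is Lemma~\ref{lacore}. It treats the
probability of a repetition as a complex variable and estimates the
resulting polynomial on a subpopulation whose size depends on $d$ only. This
is why no logarithms of $n$ or $N$ occur.

\section{Approximation of sums over distinct indices}
Let $\set N^n_{\neq}$ be the set of all $j\in\set N^n$ with pairwise
different entries. For $\xi=(\xi_1,\dots,\xi_N)\in S^N$ and $j\in\set N^n$,
write $\xi_j=(\xi_{j_1},\dots,\xi_{j_n})$. For $f:S^n\to\CC$, put
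\[
W(f,\xi)=\frac{(N-n)!}{N!}\sum_{j\in\set N^n_{\neq}}f(\xi_j),\qquad
R(f,\xi)=\frac1{N^n}\sum_{j\in\set N^n}f(\xi_j).
\]
If $f$ is a product, then $W(f,\xi)$ is a normalized permanent and
$R(f,\xi)$ is the product of the column means. Our aim is
Theorem~\ref{thdet}, which compares $W$ and $R$ for general~$f$. We begin
with a known covering bound.

\begin{lemma}\label{laVC}
If $\calg$ consists of the indicator functions of a class of sets of VC
dimension at most $v\in\NN$, then $\dim\calg\le5v$.
\end{lemma}
\begin{proof}
Haussler \cite[Corollary~1]{hau95} showed that, for any probability measure
$\nu$ and $\delta\in(0,1]$, a subset of $\calg$ whose members have mutual
$L^1(\nu)$ distances at least $\delta$ has at most
$\ee(v+1)(2\ee/\delta)^v$ elements. Take a maximal such subset with
$\delta=\varepsilon^2$. The $L^2(\nu)$ balls of radius $\varepsilon$ around
its members cover $\calg$. Since $\ee(v+1)\le(2\ee)^v$ and
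$(2\ee)^2\le2^5$, their number is at most $(2/\varepsilon)^{5v}$.
\end{proof}

Let $q\ge2$ and $m$ be positive integers. Norms $\|\cdot\|_r$ of functions
on $\set q^m$ refer to the uniform distribution. For $z\in\CC$, let $T_z$ be
the operator
\[
(T_zg)(u)=\sum_{w\in\set q^m}g(w)\prod_{i=1}^m
\Big(z\one_{\{u_i=w_i\}}+\frac{1-z}{q}\Big),\qquad u\in\set q^m.
\]
It is the $m$-th tensor power of the operator which fixes the constants and
multiplies functions of mean zero by $z$. The optimal constant in the next
lemma is known, see Wolff \cite{wol07}. We give a direct proof of the
estimate we need.

\begin{lemma}\label{lahyp}
Let $\kappa=\frac15\log q$, let $r\ge\max\{2,2\kappa\}$ be an integer, and
let $z\in\CC$ with $|z|^2\le\kappa/(rq)$. Then $\|T_zg\|_r\le\|g\|_2$ for
all $g:\set q^m\to\CC$.
\end{lemma}
\begin{proof}
Write $z=|z|\theta$ with $|\theta|=1$. Then $T_z=T_{|z|}T_\theta$, and
$T_\theta$ is unitary on $L^2$. So we may assume that $z\in[0,1]$.

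First let $m=1$. Since $|T_zg|\le T_z|g|$, we may assume that
$g=1+g_0\ge0$, where $g_0$ has mean zero. Put $\sigma=\|g_0\|_2$ and
$t=z\sigma\sqrt q$. Then $|g_0|\le\sigma\sqrt q$ and
$rt^2/\kappa\le\sigma^2$. If $rt\le4\kappa$, the binomial theorem gives
\[
\|1+zg_0\|_r^r\le1+\frac1q\sum_{j=2}^r\binom rjt^j
\le1+\frac{r^2t^2}{2}\,\frac{\ee^{4\kappa}}{q}
\le1+\frac r2\sigma^2\le(1+\sigma^2)^{r/2},
\]
where we used $\ee^{4\kappa}/q=\ee^{-\kappa}\le1/\kappa$. If $rt>4\kappa$,
then both $2t$ and $t^2$ are at most $rt^2/(2\kappa)$, and hence
$\|1+zg_0\|_r^2\le(1+t)^2\le1+\sigma^2$. In both cases
$\|T_zg\|_r\le\|g\|_2$.

The general case follows by induction. Write $u=(u_1,u')$, and let $T_z'$
act on $u'$ only. The case $m=1$, Minkowski's inequality and the induction
hypothesis give
\[
\|T_zg\|_r\le\big\|\,\|T_z'g\|_{L^2(u_1)}\big\|_{L^r(u')}
\le\big\|\,\|T_z'g\|_{L^r(u')}\big\|_{L^2(u_1)}\le\|g\|_2.\qedhere
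\]
\end{proof}

For an integer $M\ge2$ and $\rho\in\CC$, define weights on $\set M^2$ by
\[
\pi_{\rho,M}(a,a)=\frac\rho M,\qquad
\pi_{\rho,M}(a,b)=\frac{1-\rho}{M(M-1)}\quad(a\ne b).
\]
For $h:\set M^m\times\set M^m\to\CC$, consider the polynomial
\[
\Psi_h(\rho)=\sum_{u,w\in\set M^m}h(u,w)\prod_{i=1}^m\pi_{\rho,M}(u_i,w_i).
\]
If $\rho\in[0,1]$, this is the expectation of $h$ when the pairs $(u_i,w_i)$
are independent and each is a repetition with probability $\rho$. The values
$\rho=0$ and $\rho=1/M$ correspond to drawing each pair without and with
replacement. In the case $M=q$, comparison of the weights shows that
\begin{equation}\label{eqPsiT}
\Psi_h(\rho)=\frac1{q^m}\sum_{u\in\set q^m}\big(T_zh(u,\cdot)\big)(u),
\qquad z=\frac{q\rho-1}{q-1}.
\end{equation}

\begin{lemma}\label{lacore}
Let $d\ge1$, $q=\lceil200\lambda(d)\rceil$ and $M\ge q$. Let
$h:\set M^m\times\set M^m\to\CC$ with $|h|\le1$, and suppose that
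$\calg=\{h(u,\cdot)\mid u\in\set M^m\}$ satisfies $\dim\calg\le d$. Then
\[
|\Psi_h(\rho)|\le11\qquad\text{for all }\rho\in\CC\text{ with }|\rho|\le1/q.
\]
\end{lemma}
\begin{proof}
We first reduce to $M=q$. If $\iota:\set q\to\set M$ is a uniform random
injection, then the expected image of $\pi_{\rho,q}$ under $(\iota,\iota)$
is $\pi_{\rho,M}$, for every complex $\rho$. Take independent copies
$\iota_1,\dots,\iota_m$ of $\iota$ and put
\[
\widetilde h(u,w)=h\big((\iota_i(u_i))_{i\in\set m},
(\iota_i(w_i))_{i\in\set m}\big),\qquad u,w\in\set q^m.
\]
Then $\Psi_h(\rho)=\EE\Psi_{\widetilde h}(\rho)$. The bound on the dimension
is preserved when we pass to a subclass or compose all its functions with
the same map. So each $\widetilde h$ satisfies the assumptions with $M=q$.

Now let $M=q$. We have $\lambda(d)\ge1$, and $\log y\le\sqrt y$ gives
$\lambda(d)\ge\sqrt{\ee d}/\ee$. Therefore
\begin{equation}\label{eqq}
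200\le q\le201\lambda(d),\qquad \log q\ge\tfrac12\log(\ee d),\qquad
q\log q\ge100d.
\end{equation}
Put $r=\lfloor(q\log q)/25\rfloor$. Then
$r\ge(q\log q)/50\ge\max\{2d,\frac25\log q\}$. For $|\rho|\le1/q$, the
number $z$ in \eqref{eqPsiT} satisfies
\[
|z|^2\le\frac4{(q-1)^2}\le\frac5{q^2}\le\frac{\log q}{5rq}.
\]
Thus Lemma~\ref{lahyp} applies.

For $\ell\in\NN$, let $\caln_\ell$ be the set of centres of at most
$2^{(\ell+1)d}$ balls of radius $2^{-\ell}$ which cover $\calg$ in the norm
$\|\cdot\|_2$, each of them meeting $\calg$. Let $\caln_0=\{0\}$. Every
$g\in\caln_\ell$ has some $g'\in\caln_{\ell-1}$ with
$\|g-g'\|_2\le3\cdot2^{-\ell}$. For the pointwise maxima
$H_\ell=\max_{g\in\caln_\ell}|T_zg|$, Lemma~\ref{lahyp} gives
\[
\|H_\ell\|_r-\|H_{\ell-1}\|_r
\le\Big(\sum_{g\in\caln_\ell}\|T_z(g-g')\|_r^r\Big)^{1/r}
\le3\cdot2^{(\ell+1)/2-\ell}.
\]
Similarly, $H=\max_{g\in\calg}|T_zg|$ satisfies
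$\|H\|_r\le\|H_\ell\|_r+|\calg|^{1/r}2^{-\ell}$. Since $\calg$ is finite, we
may let $\ell\to\infty$. By \eqref{eqPsiT},
\[
|\Psi_h(\rho)|\le\|H\|_1\le\|H\|_r
\le3\sum_{\ell=1}^\infty2^{(1-\ell)/2}=\frac3{1-2^{-1/2}}<11.\qedhere
\]
\end{proof}

The next two lemmas pass from two blocks of coordinates to $n$ coordinates.
Let $q\ge2$ be an integer and $K\ge q$. We call $f:S^n\to\CC$
\emph{$(q,K)$-regular} if $|f|\le1$ and $|\Psi_h'(0)|\le K$ for every
function of the form
\begin{equation}\label{eqtwo}
h(u,w)=f(x(u),y(w)),\qquad u,w\in\set q^m.
\end{equation}
Here $m\in\NN$, $1\le c<n$ and the maps $x:\set q^m\to S^c$ and
$y:\set q^m\to S^{n-c}$ are arbitrary. If we fix some coordinates of a
$(q,K)$-regular function, the resulting function of the remaining
coordinates is again $(q,K)$-regular.

\begin{lemma}\label{lapairs}
Let $n\ge2$, $N\ge qn$, $\xi\in S^N$, and let $f:S^n\to\CC$ be
$(q,K)$-regular. Let $J$ be uniform on $\set N^n_{\neq}$. For $i<k$, let
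$J^{i,k}$ arise from $J$ by replacing $J_k$ with $J_i$. Then
\[
\Big|\sum_{1\le i<k\le n}\big(\EE f(\xi_{J^{i,k}})-\EE f(\xi_J)\big)\Big|
\le(2n-3)K.
\]
\end{lemma}
\begin{proof}
We group the pairs $i<k$ according to their sum, which takes $2n-3$ values.
Let $(i_a,k_a)$, $a\in\set m$, be the pairs with a given sum $b$. They are
disjoint, and $i_a\le c<k_a$ for all $a$, where $c=\lfloor b/2\rfloor$.

Draw $n-2m+qm\le N$ indices from $\set N$ without replacement. Assign
$n-2m$ of them to the positions which belong to none of these pairs, and
call the others $I_{a,t}$, where $a\in\set m$ and $t\in\set q$. For
$u,w\in\set q^m$, complete this to a vector $j(u,w)\in\set N^n$ by placing
$I_{a,u_a}$ at position $i_a$ and $I_{a,w_a}$ at position $k_a$. For each
outcome of the draw, $h(u,w)=f(\xi_{j(u,w)})$ is of the form \eqref{eqtwo}.

If $u_a\ne w_a$ for all $a$, then $j(u,w)$ is distributed as $J$. If
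$u_a=w_a$ for exactly one $a$, it is distributed as $J^{i_a,k_a}$. Hence
\[
\EE\Psi_h(\rho)=(1-\rho)^m\,\EE f(\xi_J)
+\rho(1-\rho)^{m-1}\sum_{a=1}^m\EE f(\xi_{J^{i_a,k_a}})+O(\rho^2).
\]
The contribution of this group of pairs is therefore $\EE\Psi_h'(0)$, which
has modulus at most $K$.
\end{proof}

\begin{lemma}\label{ladouble}
If $f:S^n\to\CC$ is $(q,K)$-regular, $N\ge n$ and $\xi\in S^N$, then
\[
|W(f,\xi)-R(f,\xi)|\le4K\frac nN.
\]
\end{lemma}
\begin{proof}
We may assume that $n\ge2$. We may also assume that $N\ge qn$, since
otherwise the right-hand side exceeds $2$. For integers $0\le t\le n/2$, let
$\Omega_t$ be the set of those $j\in\set N^n$ in which exactly $t$ indices
occur twice and none occurs more often. Let $e_t$ be the mean of $f(\xi_j)$
over $\Omega_t$, so that $e_0=W(f,\xi)$.

Suppose that $n'=n-2t\ge2$. Take a uniform element of $\Omega_t$, choose
uniformly two positions $i<k$ among the $n'$ positions whose indices occur
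once, and copy the entry at $i$ to position $k$. Each element of
$\Omega_{t+1}$ arises in exactly $(t+1)(N-n+t+1)$ ways, so the result is
uniform on $\Omega_{t+1}$. Condition on the positions and values of the $t$
indices which were repeated initially. The other $n'$ entries are then drawn
without replacement from $N-t\ge qn'$ indices. By Lemma~\ref{lapairs},
\[
|e_{t+1}-e_t|\le\frac{(2n'-3)K}{\binom{n'}2}\le\frac{4K}{n-2t}.
\]
It follows that
\begin{equation}\label{eqet}
|e_t-e_0|\le\frac{8Kt}{n}
\end{equation}
for $t\le n/4$. For $t>n/4$, this inequality holds because
$|e_t-e_0|\le2$.

Now draw a uniform element of $\set{2N}^n_{\neq}$ and reduce its entries
modulo $N$. Each $j\in\Omega_t$ has $2^{n-t}$ preimages. Given the number
$\tau$ of repeated indices, the result is therefore uniform on
$\Omega_\tau$. Moreover, $\EE\tau=\binom n2/(2N-1)\le n^2/(4N)$. Writing
$(\xi,\xi)\in S^{2N}$ for the doubled population, we get from \eqref{eqet}
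\[
|W(f,(\xi,\xi))-W(f,\xi)|=|\EE e_\tau-e_0|\le2K\frac nN.
\]
We repeat the doubling. If $\xi^{(\ell)}$ consists of $2^\ell$ copies of
$\xi$, then
\[
|W(f,\xi^{(\ell+1)})-W(f,\xi^{(\ell)})|\le2^{1-\ell}K\frac nN,
\]
and $W(f,\xi^{(\ell)})\to R(f,\xi)$ as $\ell\to\infty$. Summation over
$\ell\ge0$ completes the proof.
\end{proof}

\begin{theorem}\label{thdet}
Let $N\in\NN$, $n\in\set N$, $\xi\in S^N$ and $f:S^n\to\CC$ with $|f|\le1$.
\begin{enumerate}
\item[(a)] If $\dim\calg_c(f)\le d$ for $1\le c<n$, then
\[
|W(f,\xi)-R(f,\xi)|\le C\lambda(d)\frac nN.
\]
\item[(b)] Suppose that, for $1\le c<n$, there are maps $\alpha_c$ and
$\beta_c$ from $S^c$ and $S^{n-c}$, respectively, to the unit ball of a
Hilbert space such that $f(x,y)=\langle\beta_c(y),\alpha_c(x)\rangle$. Then
\[
|W(f,\xi)-R(f,\xi)|\le12\frac nN.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $q=\lceil200\lambda(d)\rceil$. Every $h$ of the form \eqref{eqtwo}
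satisfies the assumptions of Lemma~\ref{lacore} with $M=q$. Cauchy's
estimate gives $|\Psi_h'(0)|\le11q$, so $f$ is $(q,11q)$-regular. We apply
Lemma~\ref{ladouble} and note that $44q\le C\lambda(d)$ by \eqref{eqq}.

(b) Take $q=3$. For $|\rho|\le1/3$, the number $z$ in \eqref{eqPsiT}
satisfies $|z|\le1$. Hence $T_z$ is a contraction on the $L^2$ space of
functions on $\set3^m$ with values in the Hilbert space. For $h$ as in
\eqref{eqtwo}, formula \eqref{eqPsiT} expresses $\Psi_h(\rho)$ as the inner
product of $T_z(\beta_c\circ y)$ and $\alpha_c\circ x$ in this space. Thus
$|\Psi_h(\rho)|\le1$ and $|\Psi_h'(0)|\le3$. So $f$ is $(3,3)$-regular, and
Lemma~\ref{ladouble} applies.
\end{proof}

Part (b) shows that Bobkov's inequality for permanents
\cite[Theorem~2.1]{bob05} does not require the entries to commute.

\begin{corollary}
For $j\in\set N$ and $k\in\set n$, let $Z_{j,k}$ be operators of norm at
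most~$1$ on a Hilbert space, and put
$\widetilde Z_k=\frac1N\sum_{j=1}^NZ_{j,k}$. Then
\[
\Big\|\frac{(N-n)!}{N!}\sum_{j\in\set N^n_{\neq}}Z_{j_1,1}\cdots Z_{j_n,n}
-\widetilde Z_1\cdots\widetilde Z_n\Big\|\le12\frac nN.
\]
\end{corollary}
\begin{proof}
For unit vectors $a$ and $b$, apply Theorem~\ref{thdet}(b) with $S=\set N$,
$\xi=(1,\dots,N)$ and $f(j)=\langle Z_{j_1,1}\cdots Z_{j_n,n}b,a\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By exchangeability, $\int f\,\dd P^{Y_n}=\EE W(f,Y_N)$. By the definition of
$Q_1$, we have $\int f\,\dd Q_1=\EE R(f,Y_N)$. So \eqref{eqmain} follows from
Theorem~\ref{thdet}(a). Inequality \eqref{eqVC} then follows from
Lemma~\ref{laVC} and $\lambda(5v)\le5\lambda(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corex}]
In (a), the sections at $c$ are preimages of translates of $B$ under the
single map $y\mapsto\sum_{k>c}f_k(y_k)$. Their VC dimension is therefore at
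most $v(B)$.

In (b), a section at $c$ is either empty or determined by
$t=\sum_{i\le c}f_i(x_i)$. In the latter case, a given $y\in S^{n-c}$
belongs to it if and only if $t$ lies in an interval depending on $y$. So
the sections cut out at most $2\ell+2$ subsets of any $\ell$ points, which
is less than $2^\ell$ for $\ell\ge4$.

In (c), a section at $c$ is determined by $z_c$. In the first case the
sections are ordered by inclusion, and in the second there are at most $2^d$
of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlower}]
Here $P^{Y_n}$ is uniform on $\set N^n_{\neq}$ and $Q_1$ is uniform on
$\set N^n$. Put $b=\lfloor N/(kn)\rfloor$, $n_1=\lceil n/2\rceil$ and
$n_2=n-n_1\ge n/3$. Since $k^2b\le N$, we can choose $k^2$ disjoint subsets
of $\set N$ with $b$ elements each. We call them cells and divide them into
$k$ groups of $k$ cells.

Given $x\in\set N^{n_1}$, in each group met by $x$ we mark the cell
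containing the first coordinate of $x$ which falls into that group. Let
$L=L(x)\le k$ be the number of marked cells. Let $A_0$ be the set of all
$(x,y)\in\set N^{n_1}\times\set N^{n_2}$ such that no coordinate of $y$ lies
in a marked cell, and put $g(x,y)=(1-L(x)b/N)^{n_2}$. Membership in $A_0$,
or in a level set $\{g>t\}$, can be decided by reading the coordinates in
order and storing only the list of marked cells, with one additional state
for rejection. Hence each of these sets has at most $(k+1)^k+1\le k^{2k}$
sections at each~$c$.

Clearly $\int(\one_{A_0}-g)\,\dd Q_1=0$. Under $P^{Y_n}$, given $x$, at most
$L(b-1)$ elements of the marked cells have not been drawn. The conditional
probability of $A_0$ is thus at least $(1-L(b-1)/(N-n))^{n_2}$. Since
$bn\le N/k\le N/2$, we have
\[
\frac{Lb}N-\frac{L(b-1)}{N-n}=\frac{L(N-bn)}{N(N-n)}\ge\frac L{2N},
\qquad\frac{Lb}{N}\le\frac1n.
\]
By the convexity of $t\mapsto t^{n_2}$, this conditional probability exceeds
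$g$ by at least
\[
n_2\Big(1-\frac1n\Big)^{n_2-1}\frac L{2N}\ge\frac{nL}{12N}.
\]
Each group contains $kb\ge N/(2n)$ elements, and so is met by $x$ with
probability at least $1-\ee^{-1/4}>1/5$. Hence $\EE L\ge k/5$, and
\[
\int(\one_{A_0}-g)\,\dd(P^{Y_n}-Q_1)\ge\frac{kn}{60N}.
\]
Since $g=\int_0^1\one_{\{g>t\}}\,\dd t$, either $A_0$ or one of the sets
$\{g>t\}$ has the required property.
\end{proof}

\section{Approximation of convolutions}
In this section, $v=v(B)$ and $q=\lceil200\lambda(5v)\rceil$, so that
$44q\le5C\lambda(v)$. Suppose that $h(u,w)=\one_B(\alpha(u)+\beta(w))$ with
arbitrary maps $\alpha,\beta:\set M^m\to\RR^s$. The functions $h(u,\cdot)$
are indicators of preimages under $\beta$ of translates of $B$. By
Lemmas~\ref{laVC} and~\ref{lacore},
\begin{equation}\label{eqdisc}
|\Psi_h(\rho)|\le11\qquad\text{if }M\ge q\text{ and }|\rho|\le1/q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thconv}]
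(a) Let $p=\max_ip_i$; we may assume that $p>0$. For $\ell\ge0$, put
\[
D_\ell=\prod_{i=1}^m
\big((1-2^{-\ell}p_i)\delta_0+2^{-\ell}p_iV_i\big)^{2^\ell}.
\]
Let $M=\lfloor2/p\rfloor\ge\max\{2,1/p\}$ and $t_i=p_iM/2\le1$. Take
independent random vectors $\zeta_i,\zeta_i'$, $i\in\set m$, where $\zeta_i$
and $\zeta_i'$ have distribution $(1-t_i)\delta_0+t_iV_i$, and define
\[
h(u,w)=\one_B\Big(\sum_{i:\,u_i=1}\zeta_i+\sum_{i:\,w_i=1}\zeta_i'\Big),
\qquad u,w\in\set M^m.
\]
Under $\pi_{0,M}$, the events $u_i=1$ and $w_i=1$ are disjoint. Under
$\pi_{1/M,M}$, they are independent. In both cases each has probability
$1/M$. Therefore
\[
\EE\Psi_h(0)=D_0(B),\qquad\EE\Psi_h(1/M)=D_1(B).
\]
If $M\ge q$, then \eqref{eqdisc} and the Schwarz lemma, applied to
$\Psi_h-\Psi_h(0)$, give $|\Psi_h(1/M)-\Psi_h(0)|\le22q/M$. If $M<q$, this
is trivial, since both values lie in $[0,1]$. Hence
$|D_1(B)-D_0(B)|\le22qp$.

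The same argument, applied to the $2^\ell m$ factors of $D_\ell$, shows that
\[
|D_{\ell+1}(B)-D_\ell(B)|\le22q\,2^{-\ell}p.
\]
The binomial distribution with parameters $2^\ell$ and $2^{-\ell}p_i$
converges in total variation to the Poisson distribution with mean $p_i$. So
$D_\ell(B)$ converges to $(\prod_i\exp(F_i-\delta_0))(B)$. Summation over
$\ell$ gives the bound $44qp$.

(b) Let $\eta_{i,a}$, for $i\in\set m$ and $a\in\set q$, be independent and
identically distributed random vectors such that $\eta_{1,1}-\eta_{1,2}$ has
distribution $G$. Take $M=q$ and
\[
h(u,w)=\one_B\Big(\sum_{i=1}^m\eta_{i,u_i}-\sum_{i=1}^m\eta_{i,w_i}\Big).
\]
Then $\EE\Psi_h(\rho)=(G+\rho(\delta_0-G))^m(B)$. By \eqref{eqdisc} and
Cauchy's estimate, the coefficient of $\rho^j$ has modulus at most
$11q^j\le(5C\lambda(v))^j$.
\end{proof}

\begin{remark}
Translates of a convex body in $\RR^s$, $s\ge3$, can have infinite VC
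dimension \cite{NT10}. Our results therefore do not decide whether
Corollary~\ref{corex}(a) and Theorem~\ref{thconv} hold for all convex bodies
with a constant depending only on $s$. We have also not extended the higher
order de~Finetti approximations of \cite{roo15} to the test functions of
Theorem~\ref{thmain}.
\end{remark}

\end{document}
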